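\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[An elementary proof of the quasi-static large deviations]
{An elementary proof of the\\ quasi-static large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric simple exclusion process is placed between two reservoirs whose
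densities vary on a time scale longer than the diffusive one. De Masi and Olla
proved a joint large deviation principle for its current and density. We give a
self-contained proof of their theorem that uses no superexponential replacement
estimate and no hydrodynamic limit. The upper bound comes from a pathwise
inequality for an exponential martingale. For the lower bound we write down a
perturbed dynamics that carries the prescribed current and whose law at each
time is exactly the product measure with the prescribed profile.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A diffusive system of size $N$ relaxes in a time of order $N^2$. If the
reservoirs at its ends are modified much more slowly than this, the system keeps
up with them and passes through a succession of stationary states. Such an
evolution is called \emph{quasi-static}.

Take the symmetric simple exclusion process on $\{-N,\dots,N\}$, with reservoir
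densities $\rho_\pm(t)$ and all rates multiplied by $N^{2+\alpha}$, where
$\alpha>0$. De Masi and Olla \cite{dmo1,dmo2} showed that its density profile and
its rescaled integrated current converge to
\begin{equation}\label{eq:typical}
 \bar\rho(t,y)=\frac{1-y}2\,\rho_-(t)+\frac{1+y}2\,\rho_+(t),\qquad
 \bar J(t)=\frac12\int_0^t[\rho_-(s)-\rho_+(s)]\,ds .
\end{equation}
The main theorem of \cite{dmo2} says that another pair $(J,\rho)$, with the same
boundary densities, is observed with probability about
$e^{-N^{1+\alpha}I(J,\rho)}$, where
\[
 I(J,\rho)=\frac14\int_0^T\!\!\int_{-1}^1
 \frac{(J'(t)+\partial_y\rho(t,y))^2}{\phi(\rho(t,y))}\,dy\,dt,
 \qquad \phi(r)=r(1-r).
\]
The integrand is that of the Macroscopic Fluctuation Theory \cite{bdgjl}, and
minimizing over $\rho$ gives at each time the functional of Bodineau and Derrida
\cite{bd}. The purpose of this article is to give a simpler proof of this theorem.

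The proof in \cite{dmo2} follows the method of Kipnis, Olla and Varadhan
\cite{kov}, as adapted to open systems in \cite{blm}. It has two substantial
ingredients. One is a superexponential estimate of local equilibrium, based on
the Feynman--Kac formula and on Dirichlet forms with a time dependent reference
measure. The other is the quasi-static limit of a weakly asymmetric exclusion
process. Both are completed by the arguments of \cite{dmo1}. Superexponential
local equilibrium is also the main tool in the related work \cite{bgl}, on the
large time and large size limits on the torus. We dispense with both ingredients.

For the upper bound, the only nonlinear term in the usual exponential martingale
is a weighted sum of the variables $(\eta(x)-\eta(x+1))^2$. Adding a small
explicit quadratic function to the exponent replaces them by $2\phi$ of the
density in a block of \emph{fixed} length, up to a small error. Since $\phi$ lies
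below its tangents, the result is bounded by an affine function of the
configuration. This is an inequality in the required direction, and it holds for
every trajectory.

For the lower bound, we choose the law of the perturbed process first and its
rates afterwards. The law is the product measure with profile $\rho(t,\cdot)$. To
give it a current, we circulate probability along closed loops of configurations.
Fix a string of $2N$ occupation numbers, pass an extra particle through it from
left to right, and then pass an extra hole back from right to left. This loop
carries one particle across every bond. Superposing such loops produces any
current without changing the law, and parts of the same loops produce the slow
variation of the law in time. The law of large numbers and the entropy cost are
then computations with independent variables.

Several ideas are borrowed. Correcting an exponential martingale by local
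functions is familiar from nongradient systems \cite{quastel} and from the method
of perturbed test functions \cite{fk}. Our corrector is explicit because of the
self-duality of symmetric exclusion \cite[Ch.~VIII]{liggett}. Defining a
perturbed chain from a measure and a flow is the principle of level 2.5 large
deviations \cite{bfg,bcfg}. The cost of an inhomogeneous product measure for the
reversible dynamics, with no current, is computed in \cite[Section~2.2]{bdag}.
The telescoping identity \eqref{eq:tel}, which encodes the loops, is akin to the
cancellation in the matrix ansatz \cite{dehp}. From \cite{dmo2} we keep the Riesz
argument and the first approximation step of Section~\ref{sec:rate}, the linear
part of the martingale, and the tightness estimate; all are proved below. The
main new element is, to our knowledge, the dynamics of
Proposition~\ref{prop:exact}. Unlike the method of \cite{kov}, our argument
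relies on algebraic features of this particular model.

\section{Simple exclusion with boundaries}\label{sec:model}

Fix $T>0$, $\alpha>0$, $a>0$ and $C^1$ functions $\rho_\pm:[0,T]\to[a,1-a]$. A
configuration is an element $\eta$ of $\{0,1\}^{\La_N}$, where
$\La_N=\{-N,\dots,N\}$. The bond $(x,x+1)$ is labelled by
$x\in B_N=\{-N-1,\dots,N\}$, so that the first and last bonds lead to the
reservoirs. With the convention $\eta(\pm(N+1))=\rho_\pm(t)$, put
\[
 c_x^+=\eta(x)(1-\eta(x+1)),\qquad c_x^-=\eta(x+1)(1-\eta(x)),\qquad
 m_x=c_x^++c_x^- .
\]
Then $c_x^+-c_x^-=\eta(x)-\eta(x+1)$ and $0\le m_x\le1$. On the interior bonds
$m_x=(\eta(x)-\eta(x+1))^2$.

A particle crosses bond $x$ to the right at rate $N^{2+\alpha}c_x^+$ and to the
left at rate $N^{2+\alpha}c_x^-$. Thus the generator is $N^{2+\alpha}L_t$, with
\[
 L_tf=\sum_{x\in B_N}m_x\nabla_xf .
\]
Here $\nabla_xf$ is the increment of $f$ when $\eta(x)$ and $\eta(x+1)$ are
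exchanged or, for the first and last bonds, when $\eta(-N)$ and $\eta(N)$
respectively are flipped. We write $\bP_\eta$ for the law of the process
$(\eta_t)$ started from $\eta$.

Let $\h_+(t,x)$ and $\h_-(t,x)$ count the right and left crossings of bond $x$ up
to time $t$, and let $\h=\h_+-\h_-$. Since
$\h(t,x-1)-\h(t,x)=\eta_t(x)-\eta_0(x)$ for $x\in\La_N$,
\begin{equation}\label{eq:cons}
 |\h(t,x)-\h(t,N)|\le 2N+1,\qquad x\in B_N .
\end{equation}
The rescaled current and the empirical density are
\[
 \h_N(t)=N^{-1-\alpha}\,\h(t,N),\qquad
 \pi_N(t,y)=\eta_t(\lfloor Ny\rfloor),\quad y\in[-1,1].
\]

We set $y_x=x/(N+1)$ and write $\iint$ for the integral over
$[0,T]\times[-1,1]$. Smooth functions on this rectangle are smooth up to its
boundary. The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$. They denote
\emph{deterministic} bounds, uniform in time, site and configuration, which may
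depend on the functions and parameters that are held fixed.

\section{The rate function}\label{sec:rate}

Let $\cM$ be the set of measurable $\rho:[0,T]\times[-1,1]\to[0,1]$, identified
when equal almost everywhere. With the topology generated by the maps
$\rho\mapsto\iint G\rho$, $G$ continuous, it is compact and metrizable. Let
$\Xi=\cD([0,T],\bR)\times\cM$, the first factor having the Skorokhod topology. As
in \cite{dmo2}, define on $\Xi$
\begin{equation}\label{eq:I}
 I(J,\rho)=\sup_H\Big\{\cL_T(H;J,\rho)-\iint(\partial_yH)^2\phi(\rho)\Big\},
\end{equation}
where $H\in C^{1,2}([0,T]\times[-1,1])$, $H(\cdot,-1)=0$, and
\begin{align*}
 \cL_t(H;J,\rho)={}&H(t,1)J(t)-\int_0^t\partial_sH(s,1)J(s)\,ds
 -\int_0^t\!\!\int_{-1}^1\rho\,\partial_{yy}H\,dy\,ds\\
 &+\int_0^t\big[\partial_yH(s,1)\rho_+(s)-\partial_yH(s,-1)\rho_-(s)\big]ds .
\end{align*}
By density we may restrict the supremum to smooth $H$ with $H(\cdot,-1)=0$, which
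we call \emph{test functions}.

\begin{prop}\label{prop:rate}
If $I(J,\rho)<\infty$, then
\begin{equation}\label{eq:sob}
 J\in H^1(0,T),\qquad J(0)=0,\qquad
 \rho-\bar\rho\in L^2\big(0,T;H_0^1(-1,1)\big).
\end{equation}
For every pair satisfying \eqref{eq:sob} we have, with $0/0=0$,
\begin{equation}\label{eq:explicit}
 I(J,\rho)=\frac14\iint\frac{(J'+\partial_y\rho)^2}{\phi(\rho)} .
\end{equation}
\end{prop}

\begin{proof}
Write $E=\partial_yH$, which is an arbitrary smooth function, and
$z(t)=H(t,1)=\int E\,dy$. Under \eqref{eq:sob}, integration by parts gives
$\cL_T=\iint E\,(J'+\partial_y\rho)$. Maximizing pointwise in $E$ yields the
inequality $\le$ in \eqref{eq:explicit}. We also see that
$\cL_T(H;\bar J,\bar\rho)=0$.

Now suppose only that $I=I(J,\rho)<\infty$. Replacing $H$ by its multiples in
\eqref{eq:I} gives $\cL_T^2\le4I\iint E^2\phi(\rho)$. By the Riesz theorem there
is $w$ with $\iint w^2/\phi(\rho)\le4I$ and $\cL_T=\iint Ew$. In particular
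$w\in L^2$. In terms of $K=J-\bar J$ and $v=\rho-\bar\rho$, this reads
\begin{equation}\label{eq:riesz}
 z(T)K(T)-\int_0^Tz'K\,dt-\iint v\,\partial_yE=\iint Ew .
\end{equation}
Let $k(t)=\frac12\int w\,dy$. Taking $E$ independent of $y$ shows that
$K(t)=\int_0^tk$ for almost every $t$ and for $t=T$, hence for all $t$ by right
continuity. Then \eqref{eq:riesz} becomes $-\iint v\,\partial_yE=\iint E(w-k)$.
The function $\tilde v(t,y)=\int_{-1}^y(w-k)$ vanishes at $y=\pm1$, so it
satisfies the same identity. As $\partial_yE$ is arbitrary, $v=\tilde v$. This
proves \eqref{eq:sob} and $w=K'+\partial_yv=J'+\partial_y\rho$, which gives the
inequality $\ge$ in \eqref{eq:explicit}.
\end{proof}

Call $(J,\rho)$ \emph{regular} if $J$ and $\rho$ are $C^1$ on their closed
domains, $J(0)=0$, $0<\rho<1$ and $\rho(t,\pm1)=\rho_\pm(t)$.

\begin{prop}\label{prop:dense}
The infimum of $I$ over an open set $\cO\subset\Xi$ equals its infimum over the
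regular pairs in $\cO$.
\end{prop}

\begin{proof}
Let $(J,\rho)\in\cO$ have finite rate. Replacing it by
$(1-\ve)(J,\rho)+\ve(\bar J,\bar\rho)$ multiplies the numerator in
\eqref{eq:explicit} by $(1-\ve)^2$ and, by concavity, the denominator by at least
$1-\ve$. For small $\ve$ the new pair is in $\cO$. So we may assume that
$c\le\rho\le1-c$ for some $c\in(0,a)$.

Choose $v_n\in C_c^\infty((0,T)\times(-1,1))$ converging to $\rho-\bar\rho$ in
$L^2(0,T;H_0^1)$ and almost everywhere. Choose $J_n\in C^1$ with $J_n(0)=0$ and
$J_n'\to J'$ in $L^2$. Let $\chi:\bR\to[c/2,1-c/2]$ be smooth, with bounded
derivative, and equal to the identity on $[c,1-c]$. Put
$\rho_n=\chi(\bar\rho+v_n)$. The pairs $(J_n,\rho_n)$ are regular and converge to
$(J,\rho)$. Moreover $\partial_y\rho_n\to\partial_y\rho$ in $L^2$, and
$1/\phi(\rho_n)\to1/\phi(\rho)$ boundedly almost everywhere. By
\eqref{eq:explicit}, $I(J_n,\rho_n)\to I(J,\rho)$.
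\end{proof}

\section{The large deviation theorem}\label{sec:theorem}

The following is Theorem 4.1 of \cite{dmo2}, with the uniformity in the initial
configuration made explicit.

\begin{thm}\label{thm:main}
For every closed set $\cC\subset\Xi$ and every open set $\cO\subset\Xi$,
\begin{align}
 \limsup_{N\to\infty}\frac1{N^{1+\alpha}}\log\,\sup_\eta
 \bP_\eta\big((\h_N,\pi_N)\in\cC\big)&\le-\inf_\cC I,\label{eq:ub}\\
 \liminf_{N\to\infty}\frac1{N^{1+\alpha}}\log\,\inf_\eta
 \bP_\eta\big((\h_N,\pi_N)\in\cO\big)&\ge-\inf_\cO I.\label{eq:lb}
\end{align}
\end{thm}

We prove \eqref{eq:ub} in Sections \ref{sec:corrector}--\ref{sec:upper} and
\eqref{eq:lb} in Section~\ref{sec:lower}.

\section{The quadratic corrector}\label{sec:corrector}

We will use the tangent line identity
\begin{equation}\label{eq:tangent}
 u^2+(1-2u)r=\phi(r)+(r-u)^2,\qquad u,r\in\bR .
\end{equation}
The next inequality takes the place of the superexponential estimate.

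\begin{prop}\label{prop:corr}
Let $G\ge0$ and $u$ be smooth functions of $(t,y)$, and let $\ell\ge2$ be an
integer. There are functions $F_N(t,\eta)$, smooth in $t$, with
\begin{equation}\label{eq:F}
 F_N=O(N),\qquad \partial_tF_N=O(N),\qquad \nabla_xF_N=O(1),
\end{equation}
such that, for all $t$ and $\eta$,
\[
 \frac1{2N}\sum_{x\in B_N}G(t,y_x)m_x+\frac1NL_tF_N
 \le\int_{-1}^1G\,\big[u^2+(1-2u)\eta(\lfloor Ny\rfloor)\big]dy
 +\frac{\|G\|_\infty}\ell+o(1).
\]
\end{prop}

\begin{proof}
Write $G_x=G(t,y_x)$ and $g_{x,x'}=(\eta(x)-\eta(x'))^2$. For $1\le k\le\ell$ let
\[
 D_k=\sum_{x=-N}^{N-k}G_x\,g_{x,x+k},
\]
so that $\sum_xG_xm_x=D_1+O(1)$. An exchange just moves the indices of
$g_{x,x'}$. Hence, for $-N<x<x'<N$,
\[
 L_tg_{x,x'}=
 \begin{cases}
 g_{x-1,x'}+g_{x,x'+1}-2g_{x,x'},& x'=x+1,\\
 g_{x-1,x'}+g_{x,x'+1}+g_{x+1,x'}+g_{x,x'-1}-4g_{x,x'},& x'>x+1.
 \end{cases}
\]
Multiply by $G_x$ and sum. The terms near the endpoints contribute $O(1)$, and so
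does a shift of the index of $G_x$, because $G_{x+1}-G_x=O(1/N)$. We get
\[
 L_tD_1=2(D_2-D_1)+O(1),\qquad
 L_tD_k=2(D_{k+1}-2D_k+D_{k-1})+O(1)\quad(1<k<\ell).
\]
Summing twice in $k$, we find that $S_k=\sum_{n=1}^{k-1}(k-n)D_n$ satisfies
$L_tS_k=2(D_k-D_1)+O(1)$. Define
\[
 F_N=\frac1{2\ell(\ell-1)}\sum_{1\le i<j\le\ell}S_{j-i}.
\]
The bounds \eqref{eq:F} hold because they hold for each $D_k$.

Let $\eta^\ell(x)=\ell^{-1}\sum_{i=1}^\ell\eta(x+i)$. Counting particle--hole
pairs in a block gives
$\sum_{1\le i<j\le\ell}g_{x+i,x+j}=\ell^2\phi(\eta^\ell(x))$. Therefore
\[
 \frac12D_1+L_tF_N=\frac1{\ell(\ell-1)}\sum_{1\le i<j\le\ell}D_{j-i}+O(1)
 =\frac\ell{\ell-1}\sum_{x=-N}^{N-\ell}G_x\,\phi(\eta^\ell(x))+O(1).
\]
By \eqref{eq:tangent} and $\phi\le1/4$,
\[
 \frac\ell{\ell-1}\,\phi(\eta^\ell(x))\le
 u(t,y_x)^2+(1-2u(t,y_x))\,\eta^\ell(x)+\frac1{2\ell}.
\]
Insert this in the sum, which has at most $2N$ terms. Since $G(1-2u)$ is smooth,
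$\eta^\ell(x)$ can then be replaced by $\eta(x)$ at a total cost $O(1)$. Dividing
by $N$ concludes the proof.
\end{proof}

\section{The exponential martingales}\label{sec:mart}

We recall Girsanov's formula for counting processes with bounded intensities
\cite[Ch.~VI]{bremaud}. If the functions $f_x^\pm(t,\eta)$ are continuous in $t$,
then
\begin{equation}\label{eq:M}
 M_t=\exp\sum_{x\in B_N}\sum_\pm\Big\{\int_0^tf_x^\pm(s,\eta_{s-})\,d\h_\pm(s,x)
 -N^{2+\alpha}\int_0^tc_x^\pm\big(e^{f_x^\pm}-1\big)ds\Big\}
\end{equation}
is a martingale of mean one. Moreover $M_T$ is the density, with respect to the
original process, of the process with rates $N^{2+\alpha}c_x^\pm e^{f_x^\pm}$ and
the same initial law.

\begin{prop}\label{prop:mart}
Let $H$ be a test function and let $F_N$, smooth in $t$, satisfy \eqref{eq:F}.
There is a positive martingale $M$ of mean one such that, for all $t\le T$,
\[
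 \frac{\log M_t}{N^{1+\alpha}}=\cL_t(H;\h_N,\pi_N)
 -\int_0^t\Big[\frac1{2N}\sum_{x\in B_N}\partial_yH(s,y_x)^2\,m_x
 +\frac1NL_sF_N\Big]ds+o(1).
\]
\end{prop}

\begin{proof}
In \eqref{eq:M} take
\[
 f_x^\pm=\pm z_x+N^{-2}\nabla_xF_N,\qquad z_x(s)=H(s,y_{x+1})-H(s,y_x).
\]
Note that $z_x$ and $z_x'$ are $O(1/N)$ and that $\sum_xz_x(s)=H(s,1)$.

The contribution of $F_N$ to the jump integrals is
\[
 N^{-2}\Big[F_N(t,\eta_t)-F_N(0,\eta_0)-\int_0^t\partial_sF_N(s,\eta_s)\,ds\Big]
 =O(1/N).
\]
Integrating by parts in time and using \eqref{eq:cons}, that of $z$ is
\[
 \sum_x\int_0^tz_x\,d\h(s,x)
 =N^{1+\alpha}\Big[H(t,1)\h_N(t)-\int_0^t\partial_sH(s,1)\h_N(s)\,ds\Big]+O(N).
\]
For the remaining term in \eqref{eq:M}, the expansion
$e^{f_x^\pm}-1=\pm z_x+\frac12z_x^2+N^{-2}\nabla_xF_N+O(N^{-3})$ gives
\[
 N\sum_{x,\pm}c_x^\pm\big(e^{f_x^\pm}-1\big)
 =N\sum_xz_x\big(\eta(x)-\eta(x+1)\big)+\frac1{2N}\sum_x(Nz_x)^2m_x
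 +\frac1NL_sF_N+o(1).
\]
Here $Nz_x=\partial_yH(s,y_x)+o(1)$. By summation by parts, the first term on the
right equals
\[
 \int_{-1}^1\pi_N\,\partial_{yy}H\,dy
 +\partial_yH(s,-1)\rho_-(s)-\partial_yH(s,1)\rho_+(s)+o(1).
\]
Collecting the terms proves the formula.
\end{proof}

\section{The upper bound}\label{sec:upper}

For a Borel set $A\subset\Xi$ let
\[
 p(A)=\limsup_{N\to\infty}\frac1{N^{1+\alpha}}\log\,\sup_\eta
 \bP_\eta\big((\h_N,\pi_N)\in A\big).
\]
Then $p(A\cup A')=\max\{p(A),p(A')\}$.

\subsection{Exponential tightness}

The Skorokhod topology is induced by a complete metric that is bounded by the
uniform distance \cite[Section~12]{bill}. Its maximum with a metric for $\cM$ is
a complete metric on $\Xi$. The following standard estimates are proved in
Appendix~\ref{app:tight}.

\begin{prop}\label{prop:tight}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] If $0<\tau\le1$ and $0\le s\le T-\tau$, then
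\[
 p\Big(\Big\{(J,\rho):\sup_{s\le t\le s+\tau}|J(t)-J(s)|>\kappa\Big\}\Big)
 \le1-\frac\kappa{\sqrt\tau}.
\]
\item[(ii)] For every $K>0$ there is a finite union $U$ of closed balls of radius
$2\kappa$ such that $p(\Xi\setminus U)\le-K$.
\end{enumerate}
\end{prop}

\subsection{Proof of the upper bound}

Let $H$ be a test function, $G=(\partial_yH)^2$, $u$ a smooth function and
$\ell\ge2$. The affine functional
\[
 \Phi(J,\rho)=\cL_T(H;J,\rho)-\iint G\,\big[u^2+(1-2u)\rho\big]
 -\frac{T\|G\|_\infty}\ell
\]
is continuous on $\Xi$. Indeed, Skorokhod convergence implies convergence at $T$
and bounded convergence almost everywhere. By Propositions \ref{prop:corr} and
\ref{prop:mart},
\[
 M_T\ge\exp\big\{N^{1+\alpha}\big(\Phi(\h_N,\pi_N)-o(1)\big)\big\}.
\]
Since $M_T$ has mean one, it follows that
\begin{equation}\label{eq:cheb}
 p(A)\le-\inf_A\Phi\qquad\text{for every Borel set }A .
\end{equation}

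Let $\cC$ be closed, with $p(\cC)>-\infty$. By Proposition~\ref{prop:tight}(ii)
with $K>-p(\cC)$, we can intersect $\cC$ with a closed ball of arbitrarily small
radius without changing the value of $p$. Iterating, we obtain nonempty closed
sets $\cC\supset\cC_1\supset\cC_2\supset\cdots$, with diameters tending to $0$
and $p(\cC_n)=p(\cC)$. By completeness they shrink to a point $(J,\rho)\in\cC$,
which does not depend on $H,u,\ell$. Applying \eqref{eq:cheb} to $\cC_n$, letting
$n\to\infty$ and using \eqref{eq:tangent}, we get
\[
 -p(\cC)\ge\Phi(J,\rho)=\cL_T(H;J,\rho)-\iint G\,\phi(\rho)-\iint G\,(\rho-u)^2
 -\frac{T\|G\|_\infty}\ell .
\]
Let $\ell\to\infty$ and $u\to\rho$ in $L^2$, and take the supremum over $H$. This
gives $-p(\cC)\ge I(J,\rho)\ge\inf_\cC I$, which is \eqref{eq:ub}. \qed

\section{The lower bound}\label{sec:lower}

Throughout this section $(J,\rho)$ is a fixed regular pair.

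\subsection{A dynamics with product marginals}

Put $r_x=\rho(t,y_x)$ and $\dot r_x=\partial_t\rho(t,y_x)$ for $|x|\le N+1$, so
that $r_{\pm(N+1)}=\rho_\pm(t)$. On $\{0,1\}$ consider the signed measure
$\omega=\delta_1-\delta_0$ and the Bernoulli laws $b_x=\delta_0+r_x\omega$. We
write tensor products as words, with one letter for each site. Let
\[
 \mu_t=b_{-N}\,b_{-N+1}\cdots b_N .
\]
Denote by $\langle\cdot\rangle_t$ the expectation under $\mu_t$, and by $\mu_t^x$
the marginal of $\mu_t$ on $\La_N\setminus\{x,x+1\}$.

The effect of a right crossing of bond $x$ on the sites $\{x,x+1\}\cap\La_N$ is
recorded by the signed measure
\[
 \sigma_{-N-1}=\omega,\qquad
 \sigma_x=\delta_0\delta_1-\delta_1\delta_0\quad(-N\le x<N),\qquad
 \sigma_N=-\omega .
\]
For a chain that moves by bond crossings, the forward equation says that the time
derivative of its law is $\sum_x\sigma_x\otimes j_x$. Here $j_x(\xi)$ is the net
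flux of probability due to crossings of bond $x$, right minus left, when the
configuration on $\La_N\setminus\{x,x+1\}$ is $\xi$.

For $k,x\in\La_N$, let $W_x^k$ be the word obtained from $\mu_t$ by deleting the
letter $b_k$ and then inserting the letter $\omega$ so that it occupies site $x$.
Put $W^k_{\pm(N+1)}=0$. By the product rule,
\begin{equation}\label{eq:dmu}
 \partial_t\mu_t=\sum_{k\in\La_N}\dot r_k\,W_k^k .
\end{equation}
For $-N\le x<N$, the words $W_{x+1}^k$ and $W_x^k$ differ only at the sites
$x,x+1$. There they read $b\,\omega$ and $\omega\,b$, with the same Bernoulli law
$b$. Whatever its parameter,
\[
 b\,\omega-\omega\,b=\delta_0\,\omega-\omega\,\delta_0=\sigma_x .
\]
Hence
\begin{equation}\label{eq:tel}
 W_{x+1}^k-W_x^k=\sigma_x\otimes\nu_x^k,\qquad x\in B_N,
\end{equation}
where $\nu_x^k$ is the product probability measure on $\La_N\setminus\{x,x+1\}$
formed by the remaining letters. For the first and last bonds \eqref{eq:tel} is
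immediate from the definitions.

Let $R_x^k=d\nu_x^k/d\mu_t^x$. In forming $\nu_x^k$, each letter has been
displaced by at most one site. As $\rho$ is Lipschitz and bounded away from $0$
and $1$, $R_x^k$ is a product of at most $2N$ factors of the form $1+O(1/N)$.
Under $\mu_t$ these factors are independent and have mean one, hence second moment
$1+O(N^{-2})$. Thus
\begin{equation}\label{eq:R}
 R_x^k=O(1),\qquad \big\langle(R_x^k-1)^2\big\rangle_t=O(1/N).
\end{equation}

For $x\in B_N$ define
\begin{equation}\label{eq:eps}
 \theta_x=N^{1+\alpha}J'(t)\,R_x^0+\sum_{k=x+1}^N\dot r_k\,R_x^k,\qquad
 \ve_x=\frac{N^{-2-\alpha}\theta_x+r_{x+1}-r_x}{\langle m_x\rangle_t}.
\end{equation}
The first term of $\theta_x$ is the superposition of loops described in the
introduction. The second, which is only $O(N)$, moves the profile. Since
$\langle m_x\rangle_t=2\phi(r_x)+O(1/N)$, \eqref{eq:R} gives
\begin{equation}\label{eq:field}
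 \ve_x=O(1/N),\qquad \big\langle|N\ve_x-E(t,y_x)|\big\rangle_t=o(1),
 \qquad\text{where }E=\frac{J'+\partial_y\rho}{2\phi(\rho)} .
\end{equation}

Fix $\tau\in(0,T)$ and take $N$ so large that $|\ve_x|\le1/2$. Let $Q_N$ be the
law of the chain on the time interval $[\tau,T]$ with initial law $\mu_\tau$ and
crossing rates
\[
 N^{2+\alpha}c_x^\pm\,(1\pm\ve_x).
\]
Let $P_N$ be the law of the original process on $[\tau,T]$, with the same initial
law.

\begin{prop}\label{prop:exact}
Under $Q_N$, the law of $\eta_t$ is $\mu_t$ for every $t\in[\tau,T]$.
\end{prop}

\begin{proof}
The function $\ve_x$ does not depend on the occupation numbers at $x$ and $x+1$.
So the net flux across bond $x$ in the state $\mu_t$ is
\[
 j_x=N^{2+\alpha}\big[\langle c_x^+\rangle_t(1+\ve_x)
 -\langle c_x^-\rangle_t(1-\ve_x)\big]\mu_t^x
 =N^{2+\alpha}\big[r_x-r_{x+1}+\langle m_x\rangle_t\,\ve_x\big]\mu_t^x
 =\theta_x\,\mu_t^x .
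\]
By \eqref{eq:tel},
\[
 \sum_{x\in B_N}\sigma_x\otimes j_x
 =N^{1+\alpha}J'(t)\sum_{x=-N-1}^{N}(W_{x+1}^0-W_x^0)
 +\sum_{k\in\La_N}\dot r_k\sum_{x=-N-1}^{k-1}(W_{x+1}^k-W_x^k).
\]
The sums over $x$ telescope to $0$ and to $W_k^k$. By \eqref{eq:dmu} the right
side is therefore $\partial_t\mu_t$. Thus $\mu_t$ solves the forward equation, a
finite linear system of differential equations whose solution is unique.
\end{proof}

\begin{prop}\label{prop:lln}
For every continuous $G$, in $Q_N$-probability,
\begin{equation}\label{eq:lln}
 \int_\tau^T\!\!\int_{-1}^1G\,(\pi_N-\rho)\,dy\,dt\to0,\qquad
 \sup_{\tau\le t\le T}\big|\h_N(t)-\h_N(\tau)-J(t)+J(\tau)\big|\to0 .
\end{equation}
The relative entropy $\Ent(Q_N|P_N)=\bE^{Q_N}\log(dQ_N/dP_N)$ satisfies
\begin{equation}\label{eq:ent}
 \limsup_{N\to\infty}N^{-1-\alpha}\Ent(Q_N|P_N)\le I(J,\rho).
\end{equation}
\end{prop}

\begin{proof}
Under $\mu_t$ the occupation numbers are independent, and so are $m_x$ and
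$m_{x'}$ when $|x-x'|>1$. Their averages with bounded deterministic weights
therefore have variance $O(1/N)$. Together with \eqref{eq:field}, this shows that
in $L^1(\mu_t)$, uniformly in $t$,
\begin{gather*}
 \int_{-1}^1G\,(\pi_N-\rho)\,dy\to0,\\
 \sum_xm_x\ve_x\to\int_{-1}^12\phi(\rho)E\,dy=2J'(t)+\rho_+(t)-\rho_-(t).
\end{gather*}
By Proposition~\ref{prop:exact}, the first line gives the first limit in
\eqref{eq:lln}.

For the second, \eqref{eq:cons} allows us to replace $\h_N(t)$ by the average of
$N^{-1-\alpha}\h(t,x)$ over $x\in B_N$. Under $Q_N$ the drift of this average is
\[
 \frac N{2N+2}\Big[\rho_-(t)-\rho_+(t)+\sum_xm_x\ve_x\Big],
\]
which tends to $J'(t)$ in $L^1(Q_N)$, uniformly in $t$. Its jumps have size at
most $N^{-2-\alpha}$ and total rate $O(N^{3+\alpha})$. So its martingale part has
variance $O(N^{-1-\alpha})$, and Doob's inequality completes the proof of
\eqref{eq:lln}.

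Finally, use \eqref{eq:M} on $[\tau,T]$ with $f_x^\pm=\log(1\pm\ve_x)$. Setting
$\psi(s)=(1+s)\log(1+s)-s$, we obtain from Proposition~\ref{prop:exact}
\[
 \frac{\Ent(Q_N|P_N)}{N^{1+\alpha}}
 =N\int_\tau^T\sum_{x,\pm}\big\langle c_x^\pm\,\psi(\pm\ve_x)\big\rangle_t\,dt
 =\int_\tau^T\frac1{2N}\sum_x\big\langle m_x(N\ve_x)^2\big\rangle_t\,dt+o(1),
\]
because $\psi(\pm\ve_x)=\ve_x^2/2+O(N^{-3})$. By \eqref{eq:field} the limit is
$\int_\tau^T\!\int_{-1}^1\phi(\rho)E^2\,dy\,dt$, which is at most $I(J,\rho)$ by
\eqref{eq:explicit}.
\end{proof}

\subsection{The initial configuration}

The interval $[0,\tau]$ is used to pass from an arbitrary configuration to
$\mu_\tau$. This costs only a factor $e^{-O(N)}$.

\begin{prop}\label{prop:start}
For all large $N$ and all configurations $\eta,\zeta$, we have
$\bP_\eta(\eta_\tau=\zeta)\ge\frac12a^{2N+1}$.
\end{prop}

\begin{proof}
We use the stirring construction. Each bond carries an independent Poisson clock
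of rate $N^{2+\alpha}$. When an interior bond rings, its two occupation numbers
are exchanged. When the first or last bond rings, at time $t$, the value at the
adjacent site $\pm N$ is replaced by a fresh Bernoulli variable of parameter
$\rho_\pm(t)$.

Trace the value at a site backwards from time $\tau$. It follows a simple
symmetric random walk, stopped at the ring that created the value, that is, on
reaching $\pm(N+1)$. The function $\cos(\pi y_x/2)$ vanishes at $\pm(N+1)$ and is
at least $1/(N+1)$ on $\La_N$. It is an eigenfunction of the discrete Laplacian,
with eigenvalue $-4\sin^2\frac\pi{4N+4}\le-(N+1)^{-2}$. Hence the walk survives
down to time $0$ with probability at most
$(N+1)\exp\{-\tau N^{2+\alpha}/(N+1)^2\}$.

For large $N$, then, all $2N+1$ walks are stopped with probability at least
$1/2$. Distinct walks never share a site of $\La_N$, so they are stopped by
distinct rings. On this event, and given the clocks, the $\eta_\tau(x)$ are
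independent Bernoulli variables with parameters in $[a,1-a]$.
\end{proof}

\subsection{Proof of the lower bound}

By Proposition~\ref{prop:dense}, it suffices to bound the left side of
\eqref{eq:lb} from below by $-I(J,\rho)$ when the regular pair $(J,\rho)$ lies in
$\cO$. There are $\kappa>0$ and continuous $G_1,\dots,G_n$, with $|G_i|\le1$,
such that $\cO$ contains every $(\tilde J,\tilde\rho)$ satisfying
\[
 \|\tilde J-J\|_\infty\le3\kappa,\qquad
 \max_i\Big|\iint G_i\,(\tilde\rho-\rho)\Big|\le2\kappa .
\]
Choose $0<\tau<\min\{1,T\}$ with $2\sqrt\tau<\kappa$ and
$\sup_{[0,\tau]}|J|\le\kappa$. Let $A_0$ be the event
$\sup_{[0,\tau]}|\h_N|\le\kappa$. Let $A_1$ be the event that the quantities in
\eqref{eq:lln}, for $G=G_1,\dots,G_n$, are all at most $\kappa$ in absolute
value. It depends only on the trajectory in $[\tau,T]$. On $A_0\cap A_1$ we have
$(\h_N,\pi_N)\in\cO$.

By Proposition~\ref{prop:tight}(i),
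$\sup_\eta\bP_\eta(A_0^c)\le e^{-N^{1+\alpha}}$ for large $N$. Since $\alpha>0$,
Proposition~\ref{prop:start} then gives, for large $N$ and all $\eta,\zeta$,
\[
 \bP_\eta\big(A_0\cap\{\eta_\tau=\zeta\}\big)\ge\tfrac14a^{2N+1}
 \ge\tfrac14a^{2N+1}\mu_\tau(\zeta).
\]
By the Markov property at time $\tau$,
\begin{equation}\label{eq:markov}
 \inf_\eta\bP_\eta\big((\h_N,\pi_N)\in\cO\big)\ge\tfrac14a^{2N+1}P_N(A_1).
\end{equation}
Proposition~\ref{prop:lln} gives $Q_N(A_1)\to1$, so in particular $P_N(A_1)>0$
for large $N$. The entropy inequality $\bE^Qg\le\Ent(Q|P)+\log\bE^Pe^g$, with
$g=-\mathbf 1_{A_1}\log P_N(A_1)$, yields
\[
 \log P_N(A_1)\ge-\frac{\Ent(Q_N|P_N)+\log2}{Q_N(A_1)} .
\]
Together with \eqref{eq:ent} and \eqref{eq:markov}, this proves \eqref{eq:lb} and
completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{The exponential tightness}\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
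(i) Apply Proposition~\ref{prop:mart} with $F_N=0$ and $H=\beta(1+y)/2$, where
$\beta=\pm\tau^{-1/2}$. Since $m_x\le1$, for $s\le t\le s+\tau$ we have
\[
 \frac{\log(M_t/M_s)}{N^{1+\alpha}}
 \ge\beta\,[\h_N(t)-\h_N(s)]-\frac\tau2\big(|\beta|+\beta^2\big)-o(1)
 \ge\beta\,[\h_N(t)-\h_N(s)]-1-o(1).
\]
If $|\h_N(t)-\h_N(s)|>\kappa$, one of the two martingales $M_t/M_s$ thus exceeds
$\exp\{N^{1+\alpha}(\kappa/\sqrt\tau-1-o(1))\}$. Both are positive with mean one,
and Doob's maximal inequality gives the claim.

(ii) Take $\tau=T/n\le1$ with $n$ so large that $1-\kappa/\sqrt\tau\le-K$. Let $A$
be the set of pairs with $J(0)=0$ and $|J(t)-J(k\tau)|\le\kappa$ for all
$t\in[k\tau,(k+1)\tau]$ and $0\le k<n$. By (i), $p(\Xi\setminus A)\le-K$. Each
such $J$ is within uniform distance $2\kappa$ of a step function on this
partition with values in $\{-n\kappa,\dots,-\kappa,0,\kappa,\dots,n\kappa\}$.
There are finitely many of these functions and $\cM$ is compact, so finitely many
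closed balls of radius $2\kappa$ cover $A$.
\end{proof}

\end{document}
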